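\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\dd}{{\rm d}}

\title[A Sharp Arakelov Inequality in Characteristic $p$]{A Sharp Arakelov Inequality in Characteristic $p$ and the Order of the Kodaira-Spencer Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

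\begin{document}

\begin{abstract}
Let $f:X\to C$ be a semi-stable family of curves of genus $g\geq 3$ in characteristic $p\geq 7$, with singular locus $S$ and nonzero Kodaira-Spencer class. Let $e$ be the least degree of a divisor supporting this class. We show that every subsheaf of $f_*\omega_{X/C}^{\nu}$ has slope at most $\frac{(2g-1)\nu}{e+1}\deg\Omega_C(S)$, and that the constant is optimal for every possible odd value of $e$ with $p\nmid e+1$. A version holds for all $p$, all $g\geq 2$ and each Harder-Narasimhan slope. As an application we improve the upper bound of Lu, Sheng and Zuo for the number of fibers of $p$-rank zero.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:X\to C$ be a non-isotrivial semi-stable family of curves of genus $g\geq 2$ whose singular fibers lie over $S\subset C$. Over the complex numbers, the Arakelov inequality in the form due to M\"oller, Viehweg and Zuo (see \cite{V}) bounds the slope of any coherent subsheaf $\sE\subset f_*\omega_{X/C}^{\nu}$, $\nu\geq1$:
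$$
\mu(\sE)\leq \frac{\nu}{2}\deg\Omega_C(S).
$$
In characteristic $p$ a Frobenius base change multiplies the left hand side by $p$ and preserves the right hand side, so a hypothesis on the Kodaira-Spencer map is needed. Using Szpiro's inequality \cite{Sz}, J. Lu, M. Sheng and K. Zuo proved the following.

\begin{theorem}[Theorem 1.2, \cite{LSZ}]\label{LSZ}
If $f$ is defined over $\overline{\mathbb F}_p$, $p$ odd, and has nontrivial Kodaira-Spencer map, then $\mu(\sE)<2g\nu\deg\Omega_C(S)$.
\end{theorem}

Later work has concentrated on the degree of $f_*\omega_{X/C}$. X. Yuan and T. Zhang \cite{YZ} bounded it by $g^2\deg\Omega_C(S)$. The complex coefficient $\frac g2$ was recovered by W.-Y. Xu \cite{Xu} under a lifting assumption, and by H. M. Sun and W.-Y. Xu \cite{SX} when $X$ is Hodge-Witt and $|S|\geq2$.

We impose no condition on the total space. Instead we show that the constant is controlled by an invariant of the Kodaira-Spencer class $\kappa\in H^1(Y,T_Y)$ of the geometric generic fiber $Y$. As in \cite{BGN}, one says that $\kappa$ is \emph{supported} on an effective divisor $D$ if its image in $H^1(Y,T_Y(D))$ is zero. We call the least degree $e$ of such a divisor the \emph{order} of $f$. The hypothesis of Theorem \ref{LSZ} says exactly that $e\geq1$. For $g\geq 3$ one always has $e\leq\frac{3g}{2}-1$.

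\begin{theorem}[Theorem \ref{main}]\label{intro main}
Let $f:X\to C$ be a semi-stable family of curves of genus $g\geq2$ and of order $e\geq 1$ in characteristic $p>0$. Every coherent subsheaf $\sE\subset f_*\omega_{X/C}^{\nu}$, $\nu\geq1$, satisfies
$$
\mu(\sE)\leq \nu\max\Big\{\frac{2g-1}{e+1},\ \frac{p}{p-1}\Big\}\deg\Omega_C(S).
$$
In particular, if $p\geq7$ and $g\geq3$, or if $p\geq3$ and $e\leq g-1$, then
$$
\mu(\sE)\leq\frac{(2g-1)\nu}{e+1}\deg\Omega_C(S).
$$
\end{theorem}

Thus the factor $2g$ of Theorem \ref{LSZ} is replaced by one which decreases from $g-\frac12$ to about $\frac43$ as $\kappa$ becomes general. The new factor is the right one throughout this range.

\begin{theorem}[Theorem \ref{sharp}]\label{intro sharp}
Let $g\geq2$, and let $e$ be odd with $1\leq e\leq\frac{3g}{2}-1$ and $p\nmid e+1$. For every $\nu\geq1$ and $\varepsilon>0$ there are a family of genus $g$ and order $e$ in characteristic $p$ and a line bundle $\sE\subset f_*\omega_{X/C}^{\nu}$ with
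$$
\deg\sE>\Big(\frac{(2g-1)\nu}{e+1}-\varepsilon\Big)\deg\Omega_C(S).
$$
\end{theorem}

The condition $p\nmid e+1$ cannot be dropped. If $p\mid e+1$ and $p(e+1)\leq2g-2$, the factor improves to $\frac{2g}{e+2}$, which is optimal when $e$ is even (Theorems \ref{wild} and \ref{sharp}). In the remaining cases we have not determined the optimal factor. For even $e\leq g-1$ with $p\nmid e+2$ we show that it lies between $\frac{2g}{e+2}$ and $\frac{2g-1}{e+1}$. We also do not know whether the term $\frac p{p-1}$ in Theorem \ref{intro main} is needed when $p\leq5$ or $g=2$.

A more familiar invariant is the rank $\rho$ of the cup product with $\kappa$, $H^0(Y,\omega_Y)\to H^1(Y,\sO_Y)$. Since $\rho\leq e$, Theorem \ref{intro main} holds with $\rho$ in place of $e$. For odd $\rho$ with $p\nmid\rho+1$ and infinitely many $g$, the resulting factor is within $3$ of the optimal one. When $\rho=g$ we obtain a bound independent of the genus, although the complex inequality can still fail (Corollary \ref{rank} and Proposition \ref{rank sharp}). The idea that a larger Kodaira-Spencer rank should give better inequalities in characteristic $p$ appears, for heights of points, in the work of M. Kim \cite{Ki} and of Kim, Thakur and Voloch \cite{KTV}.

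Let $b$ be the genus of $C$ and $s=|S|$. When the generic $p$-rank is nonzero, the number of fibers of $p$-rank zero is bounded in \cite{LSZ} by $[2p^g(2g^2-1)+2g(g-1)](2b-2+s)$. We improve this as follows.

\begin{theorem}[Theorem \ref{prank}]
Let $f$ be as in Theorem \ref{intro main}, with generic fiber of nonzero $p$-rank. The number of fibers of $p$-rank zero is at most
$$
(p^g-p^{g-1})\max\Big\{\frac{2g-1}{e+1},\ \frac{p}{p-1}\Big\}(2b-2+s).
$$
\end{theorem}

Section 2 contains the proof of the Arakelov inequality. In section 3 we construct families over tame covers of Hermitian curves, and in section 4 we use them to prove sharpness. Section 5 treats the $p$-rank.\\

\textbf{Notations and Conventions:} The ground field $k$ is algebraically closed of characteristic $p>0$. In a semi-stable family $f:X\to C$ the surface $X$ is smooth, projective and relatively minimal, and the generic fiber is smooth of genus $g\geq2$. We assume $\kappa\neq0$, write $F$ for a closed fiber, and put $d=\deg\Omega_C(S)$. By Szpiro \cite{Sz}, $K_{X/C}$ is nef and $d>0$.

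A class in $H^1(Y,T_Y)$ is represented by a \emph{principal part}, that is, by polar parts of local vector fields at finitely many points. Two principal parts give the same class if and only if their difference is the principal part of a rational vector field. So $\kappa$ is supported on $D$ if and only if it has a representative $\xi$ with poles bounded by $D$. Representatives of $\kappa$, which is defined up to a scalar, are obtained by extending a nonzero derivation of $k(C)$ to $k(X)$ and taking polar parts on the generic fiber.

The cup product is the bilinear form $\sum\Res(\xi\eta\eta')$ on $H^0(Y,\omega_Y)$. Its kernel contains $H^0(Y,\omega_Y(-D))$, whence $\rho\leq e$. By Nagata's theorem \cite{Na}, the extension of $\omega_Y$ by $\sO_Y$ defined by $\kappa$ has a line subbundle of degree at least $\frac g2-1$. For $g\geq3$ this subbundle is of the form $\omega_Y(-D)$ with $\kappa$ supported on $D$, whence $e\leq\frac{3g}2-1$.

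Let $F_n$ be the $n$-th iterate of the absolute Frobenius of $C$. List the Harder-Narasimhan slopes of $F_n^*f_*\omega_{X/C}^{\nu}$ with multiplicities and divide them by $p^n$. By Theorem 2.7 of \cite{La} the resulting list
$$
\mu_1\geq\mu_2\geq\cdots
$$
is independent of $n$ for $n\gg0$. For every $n\geq0$, a subsheaf of rank $r$ of $F_n^*f_*\omega_{X/C}^{\nu}$ has degree at most $p^n(\mu_1+\cdots+\mu_r)$.

\section{Arakelov Inequality and the Order of the Kodaira-Spencer Class}

Put $\gamma_i=\min\{2i-2,\ i+g-1\}$. By Clifford's theorem and Riemann-Roch, a divisor on $Y$ with $h^0\geq i$ has degree at least $\gamma_i$. The aim of this section is the following theorem, whose case $i=1$ is Theorem \ref{intro main}.

\begin{theorem}\label{main}
Let $f:X\to C$ be a semi-stable family of order $e\geq1$. For every $\nu\geq1$ and every $i$, the $i$-th slope of $f_*\omega_{X/C}^{\nu}$ satisfies
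$$
\mu_i\leq\max\Big\{\frac{(2g-1)\nu-\gamma_i}{e+1},\ \frac{p\nu}{p-1}\Big\}\,d.
$$
\end{theorem}

The second assertion of Theorem \ref{intro main} follows because $\frac{2g-1}{e+1}\geq\frac76$ for $g\geq3$, and $\frac{2g-1}{e+1}\geq\frac32$ for $e\leq g-1$.

The point of the proof is that a subsheaf of large slope forces $\kappa$ to be supported on a small fraction of its base divisor. We write $a_+=\max\{a,0\}$.

\begin{proposition}\label{support}
Let $c\in\nu\Z[1/p]$ satisfy $0<c<1-\frac1p$ and $c\mu_i>\nu d$. Then there is an effective divisor $Z=\sum z_jP_j$ on $Y$, with distinct points $P_j$, such that $h^0(\nu K_Y-Z)\geq i$ and $\kappa$ is supported on $\lfloor B\rfloor$, where
$$
B=\sum_j\Big(c\Big(\frac{z_j}{\nu}+1\Big)-1\Big)_+P_j.
$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Assume $\mu_i>\frac{p\nu}{p-1}d$, and take $c\in\nu\Z[1/p]$ with $\nu d/\mu_i<c<1-\frac1p$. Since $\kappa\neq0$, the divisor $D=\lfloor B\rfloor$ has $l\geq1$ distinct points. Summing the coefficients of $B$ over these points gives
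\begin{equation}\label{count}
\deg D+l\leq c\Big(\frac{\deg Z}{\nu}+l\Big).
\end{equation}
We have $\deg D\geq e$, $c<1$ and $\deg Z\leq(2g-2)\nu-\gamma_i$. Therefore
$$
e+1\leq c\Big(2g-1-\frac{\gamma_i}\nu\Big).
$$
As $\nu\Z[1/p]$ is dense in $\mathbb R$, we may let $c$ tend to $\nu d/\mu_i$.
\end{proof}

In characteristic zero, Proposition \ref{support} would follow from the Kawamata-Viehweg vanishing theorem. We replace that theorem by Serre vanishing on the surface together with injectivity of Frobenius on the generic fiber. The latter is Tango's criterion \cite{Ta}, which we need for $\Q$-divisors (compare \cite{Ha}).

\begin{lemma}\label{tango}
Let $M=\sum m_xx$ be a $\Q$-divisor on $Y$ with at most $l$ non-integral coefficients. If $p\deg M>2g-2+l$, then the Frobenius map
$$
H^1(Y,\sO_Y(\lfloor-M\rfloor))\to H^1(Y,\sO_Y(\lfloor-pM\rfloor))
$$
is injective.
\end{lemma}

\begin{proof}
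Represent a class in the kernel by a repartition $(r_x)$. There is a rational function $\phi$ with $\ord_x(r_x^p-\phi)\geq pm_x$ for all $x$. Hence $\ord_x\dd\phi\geq pm_x-1$, and $\ord_x\dd\phi\geq pm_x$ if $m_x\in\Z$. If $\dd\phi\neq0$, this gives $2g-2\geq p\deg M-l$, a contradiction. So $\phi=\psi^p$, and $\ord_x(r_x-\psi)\geq m_x$ for all $x$. The class is therefore zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{support}]
We proceed in three steps.

\textbf{Step 1.} As in Xiao's method \cite{Xi}, we consider the fixed and moving parts attached to a term of the Harder-Narasimhan filtration. For $n\gg0$ the bundle $F_n^*f_*\omega_{X/C}^{\nu}$ has a subbundle $\sW$ of rank at least $i$ all of whose slopes are at least $p^n\mu_i$. Let $\sM$ be a line bundle of degree $\lfloor p^n\mu_i\rfloor-2b$. Then $\sW\otimes\sM^{-1}$ is globally generated, and $c\deg\sM>\nu p^nd$ if $n$ is large. Let $Z$ be the base divisor of the subspace of $H^0(Y,\nu K_Y)$ defined by $\sW$. Clearly $h^0(\nu K_Y-Z)\geq i$.

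We make the base change by $F_n$, followed by a finite base change over which the $P_j$ become rational. Denote the composite by $\pi:C'\to C$, and the minimal resolution of the pulled back family by $f':X'\to C'$. Then $K'=K_{X'/C'}$ is the pull-back of $K_{X/C}$, so it is nef, and $f'_*\omega_{X'/C'}^{\nu}=\pi^*f_*\omega_{X/C}^{\nu}$. We keep the names $\sW,\sM$ for their pull-backs and regard the $P_j$ as sections of $f'$.

The sections of $\sW\otimes\sM^{-1}$ define a linear system on $X'$. Separating its fixed and moving parts, we get a numerical equivalence
\begin{equation}\label{decomposition}
\nu K'\equiv(\deg\sM)F+G+\sum z_jP_j+V_0,
\end{equation}
where $G$ is nef and $V_0$ is effective and vertical.

Let $L$ be a divisor of $f'^*\pi^*\Omega_C(S)$. The sequence
$$
0\to f^*\Omega_C(S)\to\Omega_X(\log f^{-1}S)\to\omega_{X/C}\to0
$$
pulls back to a class $\tilde\kappa\in H^1(X',L-K')$ whose restriction to $Y$ is $\kappa$. We use this pulled back class, and not the Kodaira-Spencer class of $f'$.

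\textbf{Step 2.} Put $\epsilon_j=\min\{1,\frac{cz_j}{(1-c)\nu}\}$, so that
$$
\frac c\nu\sum z_jP_j=B+(1-c)\sum\epsilon_jP_j.
$$
Let $A_0=K'-L-B-\frac c\nu V_0$. By \eqref{decomposition},
\begin{equation}\label{positive}
A_0\equiv(1-c)\Big(K'+\sum\epsilon_jP_j\Big)+\frac c\nu G+aF,
\end{equation}
where $a=\frac c\nu\deg\sM-d\deg\pi>0$. The divisor $K'+\sum\epsilon_jP_j$ is nef, because $K'$ is nef, $P_j^2=-K'P_j$ and $0\leq\epsilon_j\leq1$. Thus $A_0-aF$ is nef, and it is positive on all vertical curves except possibly the $(-2)$-curves.

The vertical $(-2)$-curves have negative definite intersection matrix. So some effective combination $V_1$ of them, possibly empty, is negative on each of them. Then $A_0-\epsilon V_1+a'F$ is ample for some $\epsilon>0$ and $a'>0$. Taking convex combinations with $A_0-aF$, we see that $A=A_0-\epsilon V_1$ is ample for all small $\epsilon>0$. We choose $\epsilon\in\Z[1/p]$.

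For a large power $q$ of $p$, the divisors $qA$ and $qB$ are integral, and $H^1(X',-qA)=0$ by Serre duality and Serre vanishing. Moreover
$$
-qA=q(L-K')+qB+q\Big(\frac c\nu V_0+\epsilon V_1\Big).
$$
The image of $\tilde\kappa$ under the $q$-th power Frobenius lies in $H^1(X',q(L-K'))$, and it maps to zero in $H^1(X',-qA)$. Restricting to $Y$, we find that $\kappa$ is killed by the composite
\begin{equation}\label{composite}
H^1(Y,-K_Y)\to H^1(Y,-K_Y+\lfloor B\rfloor)\to H^1(Y,-q(K_Y-B)),
\end{equation}
in which the second map is the iterated Frobenius.

\textbf{Step 3.} Let $l$ be the number of points in the support of $B$. At these points $\epsilon_j=1$. Taking degrees on $Y$ in \eqref{positive} gives
$$
\deg(K_Y-B)\geq(1-c)(2g-2+l)>\frac{2g-2+l}{p}.
$$
So Lemma \ref{tango} applies to $p^m(K_Y-B)$ for every $m\geq0$, and the second map in \eqref{composite} is injective. Hence $\kappa$ is supported on $\lfloor B\rfloor$.
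\end{proof}

\begin{corollary}\label{rank}
Theorem \ref{main} holds with the rank $\rho$ in place of $e$. If $\rho=g$, then $\mu_1\leq2\nu d$ for all $\nu$, and $\mu_1\leq\frac{p}{p-1}d$ for $\nu=1$.
\end{corollary}

\begin{proof}
Since $\rho\leq e$, only the last assertion needs a proof. If it fails, Proposition \ref{support} applies with $\nu=i=1$. As $\lfloor B\rfloor\leq Z$, a nonzero element of $H^0(Y,K_Y-Z)$ lies in the kernel of the cup product, so $\rho<g$.
\end{proof}

When $p$ divides $e+1$, the $p$-th power of a derivation gives a further constraint.

\begin{theorem}\label{wild}
Assume $p\mid e+1$ and $p(e+1)\leq2g-2$. Then $\kappa$ is not supported on any divisor of the form $eP$, and
$$
\mu_1\leq\frac{2g\nu}{e+2}\,d.
$$
\end{theorem}

\begin{proof}
Note that $e\leq g-2$. Suppose that $\kappa$ is supported on $eP$. Then $\omega_Y(-eP)$ is the maximal destabilizing subsheaf of $\Omega_X|_Y$. The Harder-Narasimhan filtration is compatible with arbitrary field extensions, so the divisor $eP$ is defined over $k(C)$. The degree of $P$ over $k(C)$ is thus a power of $p$ dividing $e$. Hence $P$ is rational.

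Let $t$ be a separating element of $k(C)$ and $z$ a uniformizer at $P$. The derivation $\dd/\dd t$ extends to a derivation $\partial$ of $k(X)$ which is regular on the generic fiber outside $P$ and satisfies $\partial z=\alpha z^{-e}+\cdots$ with $\alpha\in k(C)^*$. The derivation $\partial^p$ kills $k(C)$, so it is a vector field on the generic fiber, regular outside $P$. Since $1-i(e+1)\equiv1\pmod p$ for all $i$, we find
$$
\partial^pz=\alpha^pz^{1-p(e+1)}+\cdots.
$$
This gives a nonzero section of $T_Y((p(e+1)-1)P)$, a line bundle of negative degree. The first assertion follows.

Now suppose $\mu_1>\frac{2g\nu}{e+2}d$. As $\frac{e+2}{2g}\leq\frac12$, Proposition \ref{support} applies with some $c<\frac{e+2}{2g}$. If $l\geq2$ in \eqref{count}, then $e+2\leq2gc$, which is false. If $l=1$, then $\deg D<e+1$, so $D=eP$, which we have excluded.
\end{proof}

In particular the order $e=1$ does not occur for $p=2$ and $g\geq3$. By Theorem \ref{main}, every family of genus $g\geq4$ in characteristic $2$ with $\kappa\neq0$ satisfies $\mu_1\leq\frac{(2g-1)\nu}{3}d$.

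\section{Semi-stable Families over Tame Covers of Hermitian Curves}

We now construct cyclic covers of $\mathbb P^1$ whose branch points satisfy a common differential equation and collide in few fibers. The relation between such equations and the Kodaira-Spencer rank is studied in \cite{KTV}. The feature of the Hermitian curve behind the construction is its inseparable Gauss map; see \cite{Wa} for the associated Frobenius-projective structure.

Fix positive integers $n\geq2$ and $w$, both prime to $p$, and integers $k_1=1,k_2,\dots,k_N$ not divisible by $n$. Let $q$ be a large power of $p$. Implied constants below are independent of $q$.

\begin{construction}\label{construction}
Let $H$ be the Hermitian curve $u^q+u=t^{q+1}$. It has genus $q(q-1)/2$ and one point $\infty$ at infinity, where $t$ and $u$ have poles of orders $q$ and $q+1$. On the affine part $t$ is an \'etale coordinate and $\dd u=t^q\dd t$. Choose general points $(\alpha_i,\beta_i)\in k^2$, $1\leq i\leq N$, and put
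$$
\ell_i=u-\alpha_i^qt+\beta_i^q,\qquad
\ell_{ij}=(u-\beta_i)(t-\alpha_j)-(u-\beta_j)(t-\alpha_i).
$$
Thus $\ell_i=0$ is a general line, and $\ell_{ij}=0$ is the line joining the $i$-th and $j$-th points. By generality the following hold:
\begin{itemize}
\item[(a)] The $\alpha_i$ are distinct.
\item[(b)] Each $\ell_i$ has $q+1$ simple zeros on $H$. No other $\ell_j$ and no $\ell_{jj'}$ vanishes at these zeros.
\item[(c)] For distinct $i,j,j'$, the functions $\ell_{ij}$ and $\ell_{ij'}$ have no common zero on $H$.
\end{itemize}
Let $h_i=(t-\alpha_i)^q/\ell_i$. The equation of $H$ gives
\begin{equation}\label{identities}
\frac1{h_i}=t-\Big(\frac{u-\beta_i}{t-\alpha_i}\Big)^q,\qquad
\frac{\dd h_i}{\dd t}=-h_i^2,\qquad
h_i-h_j=\frac{\ell_{ij}^q}{\ell_i\ell_j}.
\end{equation}
Choose $a_i$ with $a_i^w=h_i$, and consider the smooth projective curve with equation
\begin{equation}\label{curve}
y^n=\prod_{i=1}^N(x-a_i)^{k_i}.
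\end{equation}
We assume that its genus is at least $2$.

Let $\Sigma\subset H$ consist of $\infty$ and the zeros of all the $\ell_i$, $\ell_{ij}$ and $t-\alpha_i$. Then $|\Sigma|=O(q)$. The cover $H_1\to H$ obtained by adjoining the $a_i$ is tame, and it is \'etale outside $\Sigma$. Let $C\to H_1$ be the maximal abelian cover of exponent $n$ which is \'etale outside the preimage of $\Sigma$. It has ramification index $n$ at each point of this preimage.

The pointed line $(\mathbb P^1;a_1,\dots,a_N,\infty)$ has a stable model over $H_1$, which is smooth outside the preimage of $\Sigma$. By Abhyankar's lemma, its pull-back to $C$ has semi-stable normalization in the function field of \eqref{curve}, again smooth outside the preimage of $\Sigma$ (see sections 3 and 4 of \cite{BW}). Let $f_q:X\to C$ be the minimal regular model. If $\delta$ is the degree of $C\to H$, the tame Hurwitz formula gives
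\begin{equation}\label{base}
d\leq\delta\big(q(q-1)-2+|\Sigma|\big)=\delta\big(q^2+O(q)\big).
\end{equation}
\end{construction}

\begin{proposition}\label{KS}
Let $n'=n/\gcd(n,\sum k_i)$. The Kodaira-Spencer class of $f_q$ is represented by the polar parts of $x^{w+1}\partial/\partial x$ at the points over $x=\infty$. At each of them the pole has order exactly $wn'-1$.
\end{proposition}

\begin{proof}
By \eqref{identities}, the derivation $\partial=-w\,\dd/\dd t$ of $k(C)$ satisfies $\partial a_i=a_i^{w+1}$. Extend it to $k(X)$ by $\partial x=x^{w+1}$. Then
$$
\frac{\partial(x-a_i)}{x-a_i}=\frac{x^{w+1}-a_i^{w+1}}{x-a_i}
$$
is a polynomial in $x$, and hence so is $\partial y/y$. The ring of functions on the generic fiber which are regular outside $x=\infty$ is spanned over $k(C)[x]$ by Laurent monomials in $y$ and the $x-a_i$. So $\partial$ preserves this ring.

At a point over $x=\infty$ the completed local ring has the uniformizer $z=x^{-1/n'}$, and $\partial z=-\frac1{n'}z^{1-wn'}$. This is also the value of $x^{w+1}\partial/\partial x$ on $z$.
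\end{proof}

A Laurent monomial in $y$ and the $x-a_i$ can be written formally as $\prod(x-a_i)^{m_i}$ with $m_i\in\frac1n\Z$.

\begin{proposition}\label{degree}
Let $\eta=(\dd x)^{\nu}/\prod(x-a_i)^{m_i}$ be a regular $\nu$-canonical form on \eqref{curve} whose denominator is such a monomial. Assume that $m_i\leq\frac\nu2$ for all $i$ and that $m=\sum m_i>\nu$. Then the line subbundle $\sL_\eta\subset f_{q*}\omega_{X/C}^{\nu}$ generically spanned by $\eta$ satisfies
$$
\deg\sL_\eta\geq\Big(\frac{m-\nu}{w}-O\Big(\frac1q\Big)\Big)d.
$$
\end{proposition}

\begin{proof}
Let $\Gamma$ be a component of a fiber lying over $Q\in H$. Let $v$ be the order of vanishing along $\Gamma$, normalized to extend $\ord_Q$. Put $v_i=v(x-a_i)$, and choose $j$ such that $v_j$ is maximal.

The fiber is reduced, so at the generic point of $\Gamma$ the function $x-a_j$ is a unit times a function on $C$. Hence the relative form $\dd x/(x-a_j)$ is regular there, and
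\begin{equation}\label{local}
v(\eta)\geq\nu v_j-\sum m_iv_i.
\end{equation}

Suppose first that $Q$ is neither $\infty$ nor a zero of some $\ell_i$. Then the $a_i$ are integral at $v$, and no three of them are congruent, by (c) and \eqref{identities}. If $v(x)<0$, all $v_i$ equal $v(x)$. If $v(x)\geq0$, all $v_i$ are nonnegative and at most two are positive. In both cases \eqref{local} gives $v(\eta)\geq0$.

At each of the remaining $N(q+1)+1$ points, all the numbers $v(a_i-a_{i'})$, $i\neq i'$, lie in an interval $[\sigma,\sigma+1]$. At a zero of some $\ell_i$ they equal $-\frac1w$ or $0$ by (b), so we can take $\sigma=-1$. At $\infty$, (a) and \eqref{identities} give $v(h_i)=-(q^2-q-1)$ and $v(h_i/h_{i'}-1)=1$. Thus $0\leq v(a_i/a_{i'}-1)\leq1$, and we can take $\sigma=-(q^2-q-1)/w$.

For $i\neq j$ we have $v_i=\min\{v_j,v(a_i-a_j)\}$. If $v_j\leq\sigma$, all $v_i$ are equal and $v(\eta)\geq(\nu-m)\sigma$. Otherwise $0\leq v_i-\sigma\leq1$ for $i\neq j$, and \eqref{local} gives
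\begin{align*}
v(\eta)&\geq(\nu-m)\sigma+(\nu-m_j)(v_j-\sigma)-\sum_{i\neq j}m_i(v_i-\sigma)\\
&\geq(\nu-m)\sigma-\frac{N\nu}2.
\end{align*}

The order of $\eta$ as a section of $\sL_\eta$ at a point of $C$ is the least of its orders along the components of the fiber. The ramification indices over each $Q$ add up to $\delta$. Therefore
$$
\deg\sL_\eta\geq\delta\Big(\frac{m-\nu}{w}q^2-O(q)\Big),
$$
and we conclude by \eqref{base}.
\end{proof}

\section{Sharpness of the Arakelov Inequality}

The following theorem contains Theorem \ref{intro sharp}. For the orders in (i), it also shows that Theorem \ref{main} is optimal for each $i$ for which the first term of the maximum is the larger one.

\begin{theorem}\label{sharp}
Let $g\geq2$ and $e\geq1$.
\begin{itemize}
\item[(i).] If $e$ is odd, $e\leq\frac{3g}2-1$ and $p\nmid e+1$, there are families $f_q$ of genus $g$ and order $e$ with the following property. For each $\nu$, the bundle $f_{q*}\omega_{X/C}^{\nu}$ has a subsheaf $\bigoplus\sL_i$ of full rank, where the $\sL_i$ are line bundles and
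$$
\deg\sL_i\geq\Big(\frac{(2g-1)\nu-\gamma_i}{e+1}-O\Big(\frac1q\Big)\Big)d.
$$
In particular $\mu_i$ satisfies the same lower bound.
\item[(ii).] If $e$ is even, $e\leq g-1$ and $p\nmid e+2$, there are families $f_q$ of genus $g$ and order $e$ such that, for each $\nu$, the bundle $f_{q*}\omega_{X/C}^{\nu}$ contains a line bundle of degree at least $\big(\frac{2g\nu}{e+2}-O(\frac1q)\big)d$.
\end{itemize}
\end{theorem}

Proposition \ref{KS} will provide a supporting divisor of degree $e$. To exclude smaller ones in (i) we need the next lemma, which we prove after deducing the theorem.

\begin{lemma}\label{order}
Let $p$ be odd and $e=2w-1\leq\frac{3g}2-1$. There is a dense open subset, defined over $k$, of the space of monic polynomials $\Pi$ of degree $2g+1$ with the following property. On the curve $y^2=\Pi(x)$, the class of the polar part of $\xi=x^{w+1}\partial/\partial x$ at the point $P$ at infinity is not supported on any divisor of degree less than $e$.
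\end{lemma}

\begin{proof}[Proof of Theorem \ref{sharp}]
In both cases $p$ is odd. We use Construction \ref{construction} with $n=2$ and all $k_i=1$.

(i). Take $N=2g+1$ and $w=\frac{e+1}2$. At a fixed affine point of $H$, the value of $(h_1,\dots,h_N)$ is general when the $(\alpha_i,\beta_i)$ are general. The maps $(a_i)\mapsto(a_i^w)$ and $(a_i)\mapsto\prod(x-a_i)$ are finite and surjective. So we may assume that $\prod(x-a_i)$ lies in the open set of Lemma \ref{order}. By Proposition \ref{KS} the order of $f_q$ is then $e$.

Write $\gamma_i=2l+(2g+1)\epsilon$ with $l\geq0$ and $\epsilon\in\{0,1\}$. The forms
$$
\eta_i=(x-a_1)^ly^{\epsilon}\Big(\frac{\dd x}{y}\Big)^{\nu},\qquad\gamma_i\leq(2g-2)\nu,
$$
are a basis of $H^0(Y,\nu K_Y)$. They satisfy the assumptions of Proposition \ref{degree} with $m-\nu=\frac12((2g-1)\nu-\gamma_i)$, and (i) follows.

(ii). Take $N=2g+2$ and $w=\frac{e+2}2$. By Proposition \ref{KS}, $\kappa$ has a representative whose polar divisor has degree exactly $e$. A representative with fewer poles would differ from it by a nonzero rational vector field with fewer than $2e\leq2g-2$ poles, which is impossible. So the order is $e$. Now apply Proposition \ref{degree} to $(\dd x/y)^{\nu}$, for which $m-\nu=g\nu$.
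\end{proof}

\begin{proof}[Proof of Lemma \ref{order}]
Suppose that $\Pi$ is separable and that the class is supported on $jP+D'$, where $P\notin D'$ and $j+\deg D'<e$. We show that such $\Pi$ depend on at most $2g$ parameters.

There is a rational vector field $\zeta$ whose poles outside $P$ are bounded by $D'$, and such that $\ord_P(\zeta-\xi)\geq-j$. As $\ord_P\xi=-e$, its divisor is $R-eP-D'$, where $R\geq0$, $P\notin R$ and
\begin{equation}\label{R}
\deg R+j\leq2e-2g+1.
\end{equation}
Let $\phi=A(x)+yB(x)$ belong to $H^0((2e-j)P-R)$. The differential $\phi/\zeta$ is regular outside $P$, and $1/\zeta-1/\xi$ vanishes at $P$ to order at least $2e-j$. By the residue theorem $\Res_P(\phi\,\dd x/x^{w+1})=0$. The term $yB$ contributes nothing, since it is odd under the hyperelliptic involution. Denoting by $\lambda(A)$ the coefficient of $x^w$ in $A$, we obtain
\begin{equation}\label{lambda}
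\lambda(A)=0\quad\text{whenever}\quad A+yB\in H^0((2e-j)P-R).
\end{equation}
With $j'=\lceil j/2\rceil$ and $j''=\lfloor j/2\rfloor$, the condition on $A+yB$ at $P$ reads
$$
\deg A\leq e-j',\qquad\deg B\leq e-g-1-j''.
$$

We write the ideal of $R$ in Mumford's form $W\cdot(U,y-V)$. Here $W$ and $U$ are monic polynomials in $x$ of degrees $v$ and $u$, with $\deg R=u+2v$, $\deg V<u$ and $\Pi\equiv V^2\pmod U$. Let $\Lambda$ be the space of polynomials of degree at most $e-j'$. From \eqref{R} we get
$$
e-j'\geq g-1\geq w,\qquad e-j'\geq u+v.
$$
If $\lambda$ kills all multiples in $\Lambda$ of a monic polynomial $G$, then $\deg G>w$, since otherwise $\lambda(x^{w-\deg G}G)=1$. We use this remark twice.

First take $B=0$ in \eqref{lambda}. It shows that $\lambda$ kills all multiples of $WU$ in $\Lambda$. So $u+v>w$, and the coefficient of $x^{w-i}$ in $WU$ vanishes for $0\leq i\leq e-j'-u-v$. These are $2w-j'-u-v$ distinct coefficients, all in positive degree. Hence the pair $(W,U)$ depends on at most $2(u+v)+j'-2w$ parameters.

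Next, the rule $\bar\lambda(A_1\bmod U)=\lambda(WA_1)$, for $WA_1\in\Lambda$, defines a linear form on the polynomials modulo $U$. Put $r=e-g-j''-v$. For $0\leq i<r$, apply \eqref{lambda} to $W(A_1+yx^i)$, where $A_1$ is the remainder of $-x^iV$ modulo $U$. This gives
$$
\bar\lambda(x^iV)=0,\qquad0\leq i<r.
$$
These linear conditions on $V$ are independent. Indeed, a relation would give a monic $G$ of degree less than $r$ such that $\lambda$ kills all multiples of $WG$ in $\Lambda$, whereas $\deg WG<e-g<w$. So $V$ depends on at most $u-r$ parameters, a bound which is trivially true if $r\leq0$.

Finally, for given $U$ and $V$ the polynomial $\Pi$ depends on $2g+1-u$ parameters. By \eqref{R} the total is at most
$$
2u+3v+j-2e+3g\leq2(2e-2g+1)-2e+3g=2e-g+2\leq2g.
$$
There are finitely many triples $(u,v,j)$, and all the conditions are defined over $k$. The lemma follows.
\end{proof}

The same construction tests the bounds in terms of the rank.

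\begin{proposition}\label{rank sharp}
There are families $f_q$ of genus $g\geq2$ and rank $\rho$ with $\mu_1\geq(\tau\nu-O(1/q))d$ for each $\nu$, in each of the following cases:
\begin{itemize}
\item[(i).] $\rho$ is odd, $p\nmid\rho+1$, $g=\rho+\frac{\rho+1}2j$ with $j\geq1$, and $\tau=\frac{2g+3}{\rho+1}-3$;
\item[(ii).] $\rho=g$, $p\nmid2g$, and $\tau=1-\frac1{2g}$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\xi$ have a pole of order exactly $a$ at $P$. Then $\Res_P(\xi\eta\eta')$ is zero if $\ord_P(\eta\eta')\geq a$, and nonzero if $\ord_P(\eta\eta')=a-1$. In both cases this makes the matrix of the cup product triangular with respect to an antidiagonal.

(i). Take $w=1$, $n=\rho+1$ and $(k_i)=(1,1,-1,\frac n2,\dots,\frac n2)$, where $\frac n2$ is repeated $2j$ times. There is a single point $P$ at infinity, $a=n-1$, and the Hurwitz formula gives genus $n-1+\frac{jn}2=g$.

Consider a nonconstant function which is regular outside $P$ and is an eigenvector of the Galois group of \eqref{curve} over the $x$-line. Either it is a polynomial in $x$, or its orders at the points over $a_1$ and $a_3$ are nonzero and opposite modulo $n$. In both cases it has at least $n$ zeros. So $h^0((n-1)P)=1$, and there are regular differentials of orders $0,1,\dots,n-2$ at $P$. The rank is therefore $n-1$. Apply Proposition \ref{degree} to $(\dd x/y)^{\nu}$, for which $m-\nu=(j-1+\frac1n)\nu=\tau\nu$.

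(ii). Take $n=2$, $N=2g+1$, all $k_i=1$ and $w=g$. Then $a=2g-1$, and the regular differentials have orders $0,2,\dots,2g-2$ at $P$. So the rank is $g$. Apply Proposition \ref{degree} to $(\dd x/y)^{\nu}$.
\end{proof}

Case (ii) shows that maximal Kodaira-Spencer rank does not restore the complex factor $\frac12$. Together with Corollary \ref{rank}, it places the optimal factor for $\rho=g$, $\nu=1$ and $p\nmid 2g$ between $1-\frac1{2g}$ and $1+\frac1{p-1}$.

\section{Application to the $p$-Rank Zero Locus}

Let $E^{0,1}=R^1f_*\sO_X$. Following \cite{LSZ}, we consider the maps $\Phi_n:F_n^*E^{0,1}\to E^{0,1}$ induced by the iterated Frobenius. The $p$-rank of a fiber is the stable rank of Frobenius on its first coherent cohomology group. We bound the number of all fibers at which it drops.

\begin{theorem}\label{prank}
Let $f:X\to C$ be a semi-stable family of order $e\geq1$ whose generic fiber has $p$-rank $r\geq1$. Put $\tau=\max\{\frac{2g-1}{e+1},\frac p{p-1}\}$. The number of closed fibers of $p$-rank less than $r$ is at most
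$$
(p-1)\,r\,p^{g-r}\,\tau d\ \leq\ (p^g-p^{g-1})\,\tau d.
$$
\end{theorem}

\begin{proof}
Let $n=g-r$, and let $\sU\subset E^{0,1}$ be the image of $\Phi_n$, where $\Phi_0$ is the identity. On the generic fiber the nilpotent part of Frobenius has dimension $n$, so $\sU$ is locally free of rank $r$. We have
$$
\Phi_1\circ F_1^*\Phi_n=\Phi_{n+1}=\Phi_n\circ F_n^*\Phi_1.
$$
Hence $\Phi_1$ restricts to a generically bijective map $\phi:F_1^*\sU\to\sU$, and $(\sU,\phi)$ is a quotient of $(F_n^*E^{0,1},F_n^*\Phi_1)$.

At a closed point where $\phi$ is bijective, the fiber of $f$ therefore has $p$-rank at least $r$. So the number to be estimated is at most the degree of the divisor of $\det\phi$, which is $(p-1)\deg\sU^{\vee}$. By relative duality $\sU^{\vee}$ is a subsheaf of $F_n^*f_*\omega_{X/C}$. Theorem \ref{main} gives
$$
\deg\sU^{\vee}\leq rp^n\mu_1\leq rp^n\tau d.
$$
The second inequality of the theorem follows from $r\leq p^{r-1}$.
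\end{proof}

\end{document}
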